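\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\stat}[2]{\par\medskip\noindent\textbf{#1.} \textit{#2}\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}
\title{Monogamy and the entropy cone of multipartite entanglement via the Mayer-Vietoris theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A three-manifold with $n$ boundaries prepares an $n$-partite state in a finite abelian gauge theory, and the Mayer-Vietoris sequence calculates its entanglement. For every such manifold there is a flat background in which all the entropies obey an exact Ryu-Takayanagi formula, with the Thurston norm in place of the area. In this article I study the multipartite entanglement that results. It always satisfies the monogamy of mutual information. Its entropy cone contains the holographic entropy cone and equals it for $n\le5$. For $n\geq 8$ it is strictly larger: an explicit submanifold of $S^3$ violates an inequality obeyed by every holographic state and by every hypergraph model.
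\end{abstract}
\maketitle

\section{Introduction}

A pure state in $\mathcal H_A\otimes\mathcal H_B$ is entangled when its Schmidt decomposition has more than one term, and the entropy of the Schmidt coefficients measures the amount. With $n$ parties there is an entropy $S(A)$ for each subset $A$, and the relations between these numbers hold information that no single bipartition does. The ER-EPR proposal [1] suggests that they are fixed by the bridge joining the parties. Patrascu [2] argued that the dictionary is supplied by the Mayer-Vietoris sequence, with surfaces of higher genus accounting for the hierarchy of partial separability [3]. That argument is qualitative. It does not calculate an entropy, and it does not say which multipartite patterns a topology can produce and which it cannot. These are the questions treated here.

When the bridge carries a metric, much is known. The Ryu-Takayanagi formula [4] gives $S(A)$ as the least area of a surface separating $A$ from the other parties. Hayden, Headrick and Maloney [5] deduced the monogamy of mutual information,
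\begin{multline}\label{mmi}
S(AB)+S(AC)+S(BC)\\ \geq S(A)+S(B)+S(C)+S(ABC),
\end{multline}
which fails for general quantum states. The entropies allowed by the formula make up the holographic entropy cone, which is also the cone of minimum cuts in weighted graphs [6]. Minimum cuts govern random tensor networks [7] and, after an average over matter states, topological tensor networks [8]. They have been generalised to hypergraphs [9], whose cone is smaller than that of stabilizer states [10].

Without a metric the picture has been less complete. States prepared by three-manifolds with several boundaries were introduced in Chern-Simons theory in [11,12], and studied for finite gauge groups in [13]. Salton, Swingle and Walter [11] showed that the abelian theory can prepare every stabilizer state, so (\ref{mmi}) is not a general property of such states. Balasubramanian et al.\ [14] bounded the entropy of a link state from above in terms of the least genus of a separating surface.

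The topological replacement for the least area will be the number $x(A)$ obtained by minimising minus the Euler characteristic over separating surfaces, with spheres not counted. It is a value of the Thurston norm [15]. I prove three statements about it. First, for every three-manifold there is a background of the $\mathbb Z_p^k$ gauge theory in which $S(A)=k\,x(A)\log p$ for all $A$ at once (Theorem 1). Second, $x$ satisfies (\ref{mmi}) on every three-manifold (Theorem 2). Third, the cone generated by the functions $x$ contains the holographic cone, agrees with it for at most five boundaries, and is strictly larger for eight or more (Theorem 3).

Theorem 1 is the link between entanglement and topology. Its proof adapts the method by which Friedl and Vidussi [16] detected the Thurston norm with twisted Alexander polynomials. Finite fields were treated by Friedl and Nagel [17], and closely related homological criteria for taut sutured manifolds are due to Friedl and Kim [18] and Herrmann [19]. The multipartite content is in Theorems 2 and 3, which are the main results. Neither follows from the arguments for areas. Areas are preserved when surfaces are cut and reassembled, whereas the Euler characteristic changes at the points where three surfaces meet. This change has a favourable sign for (\ref{mmi}) and an unfavourable one for another holographic inequality.

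\section{Multipartite entanglement and cuts}

I first fix the notation. Let $M$ be a compact oriented three-manifold, not necessarily connected, each component of which has a boundary. Let $L=\{1,\dots,n\}$ label the parties and write
\begin{equation}
\partial M=\Sigma_1\sqcup\dots\sqcup\Sigma_n,\qquad \Sigma_A=\bigsqcup_{a\in A}\Sigma_a .
\end{equation}
Each $\Sigma_a$ is a closed surface, possibly disconnected or empty. The complement of $A\subseteq L$ is $\bar A$, and $AB$ stands for $A\cup B$.

A \emph{cut} for $A$ is a closed surface $R$ in the interior of $M$, together with a colouring of the components of $M\setminus R$, called regions. The colour must change across $R$, and be black at $\Sigma_A$ and white at $\Sigma_{\bar A}$. Define
\begin{equation}
\chi_-(R)=\sum_{R'}\max\{0,-\chi(R')\},\quad x(A)=\min_R\chi_-(R),
\end{equation}
where $R'$ runs over the components of $R$, and $R$ over the cuts for $A$. A cut attaining the minimum is called minimal. Three elementary facts will be needed.

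(a) If a disc in the interior of $M$ meets $R$ exactly in its boundary, surgery along the disc gives a new cut and does not increase $\chi_-$. Surgery along an essential curve lowers either $\chi_-$ or the total genus. By the loop theorem [20], a minimal cut of least total genus therefore has $\pi_1$-injective components.

(b) A region containing no boundary component can be recoloured, and its frontier deleted from $R$. So for a minimal cut with the fewest components, every region contains a boundary component.

(c) The number $x(A)$ is the Thurston norm of the class $[\Sigma_A]\in H_2(M)$, that is, the least $\chi_-$ of an embedded oriented surface in this class. Indeed, every cut lies in the class. Conversely, a surface in the class is the jump locus of an integer-valued function equal to $1$ at $\Sigma_A$ and $0$ at $\Sigma_{\bar A}$. The frontier of the set where the function is positive is a cut made of components of the surface.

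I now turn to the states. The gauge theory with group $\mathbb Z_p^k$, $p$ prime, has the global symmetry $GL_k(\mathbb F_p)$. A flat background for this symmetry is a local system $V$ of $k$-dimensional $\mathbb F_p$-vector spaces on $M$. The path integral sums over $H^1(M;V)$, and so prepares the uniform superposition of those boundary fields that extend over $M$. By Poincar\'e-Lefschetz duality these fields form the space
\begin{equation}
\Lambda=\ker\big(H_1(\partial M;V)\to H_1(M;V)\big).
\end{equation}
Party $a$ holds a Hilbert space with orthonormal basis $H_1(\Sigma_a;V)$, and the state is the stabilizer state
\begin{equation}\label{state}
\ket{M,V}=|\Lambda|^{-1/2}\sum_{\lambda\in\Lambda}\ket{\lambda_1}\otimes\dots\otimes\ket{\lambda_n}.
\end{equation}
For a local system over any field, let $U_A$ be the image of $H_1(\Sigma_A;V)$ in $H_1(M;V)$ and put
\begin{align}\label{rdef}
r(A)&=\dim(U_A\cap U_{\bar A})\nonumber\\
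&=\dim U_A+\dim U_{\bar A}-\dim U_L .
\end{align}
This counts the cycles that can be moved across the bridge. The first half of the following lemma is the usual entropy formula for stabilizer states [21], written in homological terms.

\stat{Lemma}{The state (\ref{state}) has $p^{r(A)}$ non-zero Schmidt coefficients across $A|\bar A$, all equal, so $S(A)=r(A)\log p$. Over any field, and for every cut $R$ for $A$,
\begin{equation}\label{upper}
r(A)\le\dim H_1(R;V).
\end{equation}}

\noindent\textit{Proof.} Let $\Lambda_A=\Lambda\cap H_1(\Sigma_A;V)$. Sending $\lambda$ to the image of its $A$-component maps $\Lambda$ onto $U_A\cap U_{\bar A}$, with kernel $\Lambda_A\oplus\Lambda_{\bar A}$. Each coset of the kernel is the product of a coset of $\Lambda_A$ and a coset of $\Lambda_{\bar A}$, and different cosets have disjoint projections to either side. Grouping (\ref{state}) by cosets therefore gives a Schmidt decomposition.

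Let $M_b$ and $M_w$ be the closures of the black and the white part of $M$. The Mayer-Vietoris sequence contains
\begin{equation}
H_1(R)\to H_1(M_b)\oplus H_1(M_w)\to H_1(M).
\end{equation}
A class in $U_A\cap U_{\bar A}$ comes from both $M_b$ and $M_w$. By exactness it comes from $R$. \qed

On a component of $R$ of positive genus where $H_0$ and $H_2$ vanish, the dimension of $H_1$ is $-k\chi$. If this holds on all such components of a minimal cut, (\ref{upper}) becomes $r(A)\le k\,x(A)$. The next section shows that this bound can be attained.

\section{The Mayer-Vietoris sequence on covering spaces}

\stat{Theorem 1}{For every $M$ and every prime $p$ there is a local system $V$ over $\mathbb F_p$, of some dimension $k\ge1$, such that the state $\ket{M,V}$ satisfies
\begin{equation}\label{rt}
S(A)=k\,x(A)\log p\qquad\text{for all }A\subseteq L .
\end{equation}
The same formula holds for all R\'enyi entropies.}

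I use the following published results.

(I) A compact connected oriented three-manifold with no spherical boundary contains a knot whose exterior is irreducible and has incompressible boundary (Myers [22]).

(II) Let $Y$ be connected, oriented and irreducible, with non-empty boundary consisting of tori. Then $\pi_1Y$ is virtually RFRS [23--26]. This means that some finite-index subgroup $\Gamma_0$ has a descending chain of finite-index normal subgroups $\Gamma_i$, with trivial intersection, such that each map $\Gamma_i\to\Gamma_i/\Gamma_{i+1}$ factors through $H_1(\Gamma_i;\mathbb Z)/\text{torsion}$. By Agol's theorem [26] there is a finite regular cover in which the pull-back of every non-zero class in $H^1(Y;\mathbb R)$ is a limit of fibered classes. This persists in further finite covers. Both statements are collected in this form in [16].

(III) A fibre of a fibration over the circle minimises $\chi_-$ in its class [15]. If a closed oriented surface is mapped into a compact oriented three-manifold so as to represent $d$ times a class $z\in H_2$, then its $\chi_-$ is at least $d$ times the Thurston norm of $z$ (Gabai [27], Corollary 6.18).

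(IV) Let a finite based free complex over $K[t^{\pm1}]$, $K$ a field, be acyclic over $K(t)$. Up to a unit, its Reidemeister torsion is the alternating product of the orders of its homology modules [28]. Hence the degree of the torsion is $\sum_i(-1)^{i+1}\dim_KH_i$. Here the degree of a Laurent polynomial is its highest minus its lowest exponent, and degrees subtract in quotients.

\step{Step 1: reduction to irreducible pieces} There is a finite system $\mathcal D$ of disjoint spheres and properly embedded discs in $M$ with the following property [20]. Cutting along $\mathcal D$ and capping the copies of the spheres with balls gives irreducible manifolds $P_j$ with incompressible boundary. Each boundary component of a piece inherits a party. I claim that
\begin{equation}\label{add}
x_M(A)=\sum_jx_{P_j}(A).
\end{equation}
By (a), surgery along innermost discs of $\mathcal D$ makes a minimal cut of $M$ disjoint from $\mathcal D$. It then gives cuts of the pieces, which proves $\ge$. Conversely, take cuts $R_j$ of the pieces that avoid the capping balls. Their colours agree across the discs of $\mathcal D$. Adding those spheres of $\mathcal D$ across which the colours disagree gives a cut $R$ of $M$, which proves $\le$.

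Suppose that each piece has a local system $V_j$ and, for each $A$, a cut $R_j$ with
\begin{equation}\label{goal}
r_{P_j}(A)=\dim H_1(R_j;V_j)=x_{P_j}(A)\dim V_j .
\end{equation}
After taking direct sums, all $V_j$ have the same dimension $k$. The fundamental group of a component of $M$ is the free product of the groups of its pieces and a free group. So the $V_j$ extend to a local system $V$ on $M$.

Since $H_1(\mathcal D;V)=0$, the Mayer-Vietoris sequence shows that $\bigoplus_jH_1(P_j;V_j)$ injects into $H_1(M;V)$. Cycles on $\partial P_j$ can be pushed off the copies of the discs, so the injection takes $U_A$ into $U_A$. Thus $r_M(A)\ge\sum_jr_{P_j}(A)$. The opposite inequality is (\ref{upper}) applied to $R$, because spheres have no $H_1$. With (\ref{add}) and the Lemma this gives (\ref{rt}).

It remains to prove (\ref{goal}) for one piece $P$. If $\Sigma_A$ or $\Sigma_{\bar A}$ misses $P$, the empty cut works for every local system. I therefore assume that $P$ has at least two boundary components, so none of them is a sphere, and consider only sets $A$ that divide them non-trivially.

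\step{Step 2: the cover} By (I), remove a knot from a mirror copy of $P$ to get an irreducible manifold $W$ with incompressible boundary. Glue it to $P$ along $\partial P$:
\begin{equation}
Y=P\cup_{\partial P}W .
\end{equation}
Then $Y$ is irreducible and its boundary is one incompressible torus. In particular $Y$ is aspherical and $\pi_1Y$ is torsion-free. Folding the mirror copy onto $P$ gives a retraction $Y\to P$. The surface $\Sigma_A$ is dual to a class in $H^1(Y;\mathbb Z)$. This class is non-zero, because a loop can pass from $\Sigma_A$ to $\Sigma_{\bar A}$ in $P$ and return in $W$.

For each $A$ fix a minimal cut $R_A\subset P$ with $\pi_1$-injective components. On each component of positive genus choose a loop $g$ that is non-trivial in $\pi_1P$, and hence in $\pi_1Y$. In the notation of (II), a power of $g$ lies in $\Gamma_i\setminus\Gamma_{i+1}$ for some $i$, and so has infinite order in $H_1(\Gamma_i;\mathbb Z)$.

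Choose a finite regular cover $\tilde Y\to Y$, of degree $d$, that has the fibering property in (II) and whose group lies in these finitely many $\Gamma_i$. Tildes will denote preimages in $\tilde Y$. By regularity, every component of $\tilde R_A$ of positive genus carries a loop that is non-zero in
\begin{equation}
H=H_1(\tilde Y;\mathbb Z)/\text{torsion}.
\end{equation}
Let $K$ be the field of fractions of the group ring $\mathbb F_p[H]$. The map $\pi_1\tilde Y\to H\subset K^\times$ defines a local system of rank one, also written $K$. It is non-trivial on each such component, so $H_0$ and $H_2$ vanish there. Consequently
\begin{equation}\label{cutdim}
\dim_KH_1(\tilde R_A;K)=d\,x_P(A).
\end{equation}

\step{Step 3: the infinite cyclic cover} Let $C$ be the chain complex, with coefficients in $K$, of a finite two-complex homotopy equivalent to $\tilde Y$. A non-zero class $\psi\in H^1(\tilde Y;\mathbb Z)$ defines an infinite cyclic cover $\tilde Y_\psi$, possibly disconnected. It also defines an embedding of fields $K\to K(t)$ by $h\mapsto ht^{\psi(h)}$. Extending the scalars of $C$ along this embedding gives the chain complex of $\tilde Y_\psi$ with coefficients in $K$, tensored over $K[t^{\pm1}]$ with $K(t)$. Thus $C$ is acyclic exactly when all the numbers
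\begin{equation}
\delta_i(\psi)=\dim_KH_i(\tilde Y_\psi;K)
\end{equation}
are finite. They are finite for a primitive fibered class, because $\tilde Y_\psi$ then retracts to the fibre. So $C$ is acyclic, and they are finite for every $\psi\neq0$.

Write the torsion of $C$ as $u/v$ with $u,v\in\mathbb F_p[H]$. Let $w_\psi(u)$ be the maximum minus the minimum of $\psi$ on the support of $u$. By (IV),
\begin{equation}\label{deg}
w_\psi(u)-w_\psi(v)=\delta_1(\psi)-\delta_0(\psi)-\delta_2(\psi).
\end{equation}
For a primitive fibered class the right side is minus the Euler characteristic of the fibre, which is the Thurston norm $\|\psi\|$. The left side and the norm are both continuous and homogeneous in $\psi$. They therefore agree on limits of fibered classes, and in particular on the class $\phi$ dual to $\tilde\Sigma_A$. This gives $\delta_1(\phi)\ge\|\phi\|$.

Next, $\|\phi\|\ge d\,x_P(A)$. To see this, take a surface dual to $\phi$ with least $\chi_-$. Cap its inessential boundary circles. Since $\phi$ vanishes on $\partial\tilde Y$, the remaining circles can be joined in oppositely oriented pairs by annuli. Since $\partial\tilde Y$ is incompressible, none of them bounds a disc component, so $\chi_-$ does not increase. The resulting closed surface is homologous to $\tilde\Sigma_A$ modulo boundary tori. These tori map to zero in $H_2(P)$, because the retraction extends over the neighbourhood of the knot. The image of the surface in $P$ therefore represents $d[\Sigma_A]$, and (III) and (c) apply.

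Finally, $r_{\tilde P}(A)\ge\delta_1(\phi)$. The space $\tilde Y_\phi$ is an infinite chain of alternating copies of $\tilde P$ and $\tilde W$. Fix one copy of $\tilde P$. The rest consists of a half $Y_-$ attached along $\tilde\Sigma_A$ and a half $Y_+$ attached along $\tilde\Sigma_{\bar A}$. A basis of the finite-dimensional space $H_1(\tilde Y_\phi;K)$ is supported in a compact set, and deck transformations move this set into either half. So every class $z$ comes from some $z_-\in H_1(Y_-)$ and also from some $z_+\in H_1(Y_+)$. Consider the Mayer-Vietoris sequence
\begin{multline}
H_1(\tilde\Sigma_A)\oplus H_1(\tilde\Sigma_{\bar A})\to\\
H_1(Y_-)\oplus H_1(Y_+)\oplus H_1(\tilde P)\to H_1(\tilde Y_\phi).
\end{multline}
The element $(z_-,-z_+,0)$ maps to zero, so it comes from a pair of classes on $\tilde\Sigma_A$ and $\tilde\Sigma_{\bar A}$. These have opposite images in $H_1(\tilde P)$. The image of the first lies in $U_A\cap U_{\bar A}$ and maps to $z$. Hence $U_A\cap U_{\bar A}$ maps onto $H_1(\tilde Y_\phi;K)$.

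The three inequalities, together with (\ref{upper}) and (\ref{cutdim}), give
\begin{equation}\label{generic}
r_{\tilde P}(A)=\dim_KH_1(\tilde R_A;K)=d\,x_P(A).
\end{equation}

\step{Step 4: passing to a finite field} By (\ref{rdef}), the dimensions in (\ref{generic}) are integer combinations of the ranks of finitely many matrices over $\mathbb F_p[H]$. These are block matrices formed from boundary maps and inclusions. For each of them choose a non-zero minor of the largest size. Over the algebraic closure of $\mathbb F_p$ there is a character of $H$ at which none of these Laurent polynomials vanishes. Its values lie in a finite field $\mathbb F_q$, and (\ref{generic}) holds for all $A$ with this character in place of $K$.

Push the resulting local system forward along $\tilde P\to P$ and regard it as a system over $\mathbb F_p$. It has dimension $d\,[\mathbb F_q:\mathbb F_p]$. Pushing forward along a finite cover preserves homology and the maps induced by inclusions. This proves (\ref{goal}). \qed

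I call a background satisfying (\ref{rt}) \emph{saturating}. A pure state is separable for a partition $\alpha$ of $L$ exactly when each block has zero entropy. In a saturating background, therefore, $\ket{M,V}$ is $\alpha$-separable if and only if every block of $\alpha$ can be cut off from the other parties by spheres and tori.

\section{Triple points and monogamy}

\stat{Theorem 2}{For every $M$ and all disjoint $A,B,C\subseteq L$,
\begin{multline}\label{xmmi}
x(AB)+x(AC)+x(BC)\\ \ge x(A)+x(B)+x(C)+x(ABC).
\end{multline}
In particular (\ref{mmi}) holds in every saturating background.}

The regrouping of surfaces used below is that of [5]. The additional work is to control the Euler characteristic. The regrouping can create spheres, and their positive $\chi$ is not credited by $\chi_-$.

\medskip\noindent\textit{Proof.} Take minimal cuts $R_1,R_2,R_3$ for $AB$, $AC$, $BC$, in general position. Among all such triples choose one with the fewest triple points and, subject to this, the fewest circles in the intersections $R_i\cap R_j$.

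A \emph{face} is the closure of a component of $R_i\setminus(R_j\cup R_l)$, where $\{i,j,l\}=\{1,2,3\}$. The colourings belonging to $R_j$ and $R_l$ distinguish the two sides of a double curve in $R_i$, and the four quadrants of $R_i$ at a triple point. So each face is an embedded surface with corners at triple points. Its sides lie alternately on $R_j$ and $R_l$, so each boundary circle has an even number of corners. For a face $f$ with $c(f)$ corners define the index
\begin{equation}
\iota(f)=\chi(f)-\tfrac14c(f).
\end{equation}

No face is a disc without corners. Such a disc in $R_i$ would have its boundary on, say, $R_j$ and would miss $R_l$. By (a), surgery of $R_j$ along it gives another minimal cut. The triple points are unchanged and one intersection circle disappears, contrary to the choice of the triple.

No face is a disc with two corners. Suppose that $R_i$ contains such a bigon, and let $\beta\subset R_i$ be a slightly larger disc. In a neighbourhood $\beta\times[-1,1]$ the surfaces $R_j$ and $R_l$ are vertical, lying over two arcs that cross twice. Isotope $R_j$ inside this neighbourhood so that its arc in $\beta\times\{0\}$ moves across the bigon and off the other arc. A small perturbation away from $R_i$ restores general position. All triple points lie on $R_i$, so their number has dropped by two, which is again a contradiction.

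It follows that $\iota(f)\le0$ for every face, except for faces that are entire spheres. Such a sphere is disjoint from all the other faces and contributes nothing to $\chi_-$. I omit these faces from the sums below.

Let a closed surface $R$ be assembled from faces, with $m(v)$ corners meeting at the vertex $v$. It has $\frac12\sum_fc(f)$ edges, not counting circles without vertices, and $\sum_vm(v)=\sum_fc(f)$. Hence
\begin{equation}\label{gb}
\chi(R)=\sum_{f\subset R}\iota(f)+\sum_v\Big(1-\frac{m(v)}4\Big).
\end{equation}
On each $R_i$ every vertex has $m=4$. Applying (\ref{gb}) to each component gives
\begin{equation}\label{lhs}
\chi_-(R_1)+\chi_-(R_2)+\chi_-(R_3)=\sum_f|\iota(f)| .
\end{equation}

Now label each component of $M\setminus(R_1\cup R_2\cup R_3)$ by its three colours, with $1$ for black. With $D$ the complement of $ABC$, the boundaries $\Sigma_A,\Sigma_B,\Sigma_C,\Sigma_D$ lie in components labelled
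\begin{equation}
110,\quad101,\quad011,\quad000
\end{equation}
respectively. These are the four labels of even parity. A given label occupies at most one quadrant at a double curve and exactly one octant at a triple point. So the frontier of the set with label $110$ is a closed surface, in which every vertex has $m=3$. After smoothing it is a cut for $A$. The other three labels give cuts for $B$, $C$ and $D$ in the same way.

Crossing a face changes one digit, so every face occurs in exactly one of these four cuts. For a component $R'$ of any of them, other than an omitted sphere, (\ref{gb}) gives $-\chi(R')\le\sum_{f\subset R'}|\iota(f)|$. The right side is non-negative, so it also bounds $\chi_-(R')$. Summing over the components and using (\ref{lhs}) and $x(D)=x(ABC)$ proves (\ref{xmmi}). \qed

The two standard multipartite examples can now be placed. The $W$ state has unequal Schmidt coefficients, so by the Lemma it occurs in no background. A GHZ state of four or more parties has the same non-zero entropy across every bipartition and violates (\ref{mmi}). No saturating background prepares it or its tensor powers.

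GHZ states do occur with trivial coefficients $\mathbb F_p$. Let $M$ be the product of a circle with a sphere with $n$ holes. Then $\Lambda$ consists of the boundary classes whose coefficients along the holes are all equal and whose coefficients along the circle sum to zero. This gives two GHZ states, one of them in the Fourier basis. Every cut can be made along tori, so $x=0$. The entanglement comes entirely from the terms $H_0$ and $H_2$ of the cut, which a saturating background removes.

\section{Higher numbers of boundaries}

Let $\mathcal T_n$ be the closure of the set of positive multiples of the functions $x$, as $M$ ranges over all manifolds with $n$ parties. It is a convex cone, since $x$ adds under disjoint union. By Theorem 1 it lies in the closed cone generated by the entropies of stabilizer states.

Let $\mathcal G_n$ be the cone of minimum cut functions of weighted graphs with $n$ marked vertices. This is the holographic entropy cone for $n-1$ regions and their purifier [6]. The hypergraph cone [9] is defined in the same way, a hyperedge being paid for whenever it has vertices on both sides of the cut.

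\stat{Theorem 3}{(i) $\mathcal G_n\subseteq\mathcal T_n$ for every $n$. (ii) $\mathcal G_n=\mathcal T_n$ for $n\le5$. (iii) For $n\ge8$ the inclusion is strict, and $\mathcal T_n$ is not contained in the hypergraph cone.}

\noindent\textit{Proof of (i).} The construction is a topological version of a tensor network with generic vertices [7]. By approximation and scaling it suffices to treat a graph with unit weights, allowing parallel edges. Discard loops and components without marked vertices, and subdivide any edge joining two marked vertices. Let $\ell$ be the number of edges and $m(A)$ the minimum cut function. All homology in this section has rational coefficients.

Give each edge $e$ a closed surface $F_e$ of genus $g$. For an unmarked vertex $v$, form the boundary connected sum of the products $F_e\times[0,1]$, $e\ni v$, along the sides $F_e\times\{1\}$. Glue a handlebody to the connected surface so obtained. The result $N_v$ has boundary $\bigsqcup_{e\ni v}F_e$, and
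\begin{equation}
H_1(N_v)=E_v/\Lambda_v,\qquad E_v=\bigoplus_{e\ni v}H_1(F_e).
\end{equation}
Here $\Lambda_v$ is a Lagrangian subspace for the intersection form. Every Lagrangian arises from some gluing, since the mapping class group maps onto the integral symplectic group, which is transitive on rational Lagrangians.

Glue the $N_v$ along the surfaces of the internal edges, meaning those with both ends unmarked. Give each remaining surface to the party at the end of its edge. This defines $M$. A cut of the graph gives a cut of $M$, so
\begin{equation}\label{xup}
x(A)\le(2g-2)\,m(A).
\end{equation}

Write $\bigoplus_vE_v=E=E_\partial\oplus E_{\rm int}$, according to whether the surface lies in $\partial M$ or is glued. Put $\Lambda'=\bigoplus_v\Lambda_v$. Let $\Delta\subset E_{\rm int}$ be spanned by the differences of the two copies of each class. It is Lagrangian in $E_{\rm int}$. By the Mayer-Vietoris sequence, $E/(\Lambda'+\Delta)$ is a subspace of $H_1(M)$ of codimension at most $\ell$.

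Consider the Zariski open set of choices $(\Lambda_v)$ for which $\Lambda'\cap\Delta=0$. On this set
\begin{equation}
(E_\partial+\Lambda'+\Delta)^\perp=E_{\rm int}\cap\Lambda'\cap(E_\partial\oplus\Delta)=0 .
\end{equation}
So $U_L=E/(\Lambda'+\Delta)$, and its dimension is constant. Each $\dim U_A$ is then lower semicontinuous. By (\ref{rdef}), the condition
\begin{equation}\label{flow}
r(A)\ge2g\,m(A)
\end{equation}
defines an open subset.

This subset is not empty. By Menger's theorem there are $m(A)$ edge-disjoint paths from $A$ to $\bar A$ whose interior vertices are unmarked. At each interior vertex of a path, join the incoming and outgoing surfaces by the graph of an isomorphism that reverses the intersection form. On each unused surface choose a Lagrangian, making the two choices on an internal edge transverse. An element of $\Lambda'\cap\Delta$ vanishes at the first surface of each path, and hence along the whole path. It vanishes on the unused edges by transversality. So $\Lambda'\cap\Delta=0$, and each path contributes $2g$ to $r(A)$.

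A product of Lagrangian Grassmannians is irreducible and its rational points are dense. One choice of the $\Lambda_v$ therefore satisfies $\Lambda'\cap\Delta=0$ and (\ref{flow}) for all $A$.

For this $M$, let $R$ be a minimal cut for $A$ with the fewest components. By (b) it has at most $\ell$ regions. Its dual graph has a vertex for each region and an edge for each component of $R$. The natural map from $M$ to this graph is onto in $H_1$ and kills $U_L$, so the graph has first Betti number at most $\ell$. Hence $R$ has at most $2\ell$ components. By (\ref{upper}) and (\ref{flow}),
\begin{equation}
2g\,m(A)\le\dim H_1(R)\le x(A)+4\ell .
\end{equation}
With (\ref{xup}), this shows that $x/2g\to m$ as $g\to\infty$. \qed

\noindent\textit{Proof of (ii).} For at most four regions and a purifier, the holographic cone is cut out by the inequalities valid for all pure quantum states together with the instances of (\ref{mmi}) [6]. The function $x$ satisfies the former by Theorem 1 and the latter by Theorem 2. So $\mathcal T_n\subseteq\mathcal G_n$, and (i) gives equality. \qed

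\noindent\textit{Proof of (iii).} Label eight parties by the vertices $a_i,b_i$ of a cube, with $i\in\mathbb Z_4$. The edges are $a_ia_{i+1}$, $b_ib_{i+1}$ and $a_ib_i$. Define
\begin{align}
X_1&=\{a_0,a_1,b_0,b_1\},& Z_1&=\{a_0,a_1,b_1,b_2\},\nonumber\\
X_2&=\{a_1,a_2,b_1,b_2\},& Z_2&=\{a_3,a_0,b_0,b_1\},\nonumber\\
X_3&=\{a_0,a_1,a_2,a_3\}.
\end{align}
Membership in $X_1,X_2,X_3$ gives the three coordinates of a vertex. The edges leaving $Z_1$ are
\begin{equation}
a_1a_2,\ a_3a_0,\ b_0b_1,\ b_2b_3,\ a_0b_0,\ a_2b_2 ,
\end{equation}
and those leaving $Z_2$ are the other six. Each $Z_j$ spans a path in the cube, and so does its complement.

Every graph or hypergraph cut function satisfies
\begin{equation}\label{cube}
m(X_1)+m(X_2)+m(X_3)\ge m(Z_1)+m(Z_2).
\end{equation}
This is a proof by contraction in the sense of [6,9]. Minimum cuts for the three $X_i$ label each vertex of the hypergraph by a vertex of the cube, and each party receives its own label. The vertices with labels in $Z_j$ form a cut for $Z_j$. A hyperedge cut by none of the three original cuts has a single label, and is cut by neither new one. A hyperedge cut by exactly one has two adjacent labels, and is cut by exactly one new cut. Any other hyperedge is paid for at least twice on the left and at most twice on the right. This proves (\ref{cube}).

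I now construct a manifold that violates (\ref{cube}). The three great spheres $y_1=0$, $y_2=0$, $y_3=0$ divide $S^3\subset\mathbb R^4$ into eight balls, one for each vertex of the cube. Two balls share a disc, which I call a wall, exactly when their vertices are adjacent. Add a small unknotted handle to each of the twelve walls. Let $M\subset S^3$ be a regular neighbourhood of the union of the modified walls. It has eight boundary components of genus three, one for each party.

Each great sphere consists of four walls, and so has become a surface of genus four. It is a cut for the corresponding $X_i$, whence
\begin{equation}\label{six}
x(X_i)\le6 .
\end{equation}

The union of the unmodified walls is the suspension of a connected graph, so it has no $H_1$. Thus $H_1(M)$ is a direct sum of twelve planes, one for each handle. The subspace $U_A$ is the sum of the planes belonging to the edges that meet $A$. Therefore
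\begin{equation}
r(A)=2e(A),
\end{equation}
where $e(A)$ is the number of edges of the cube leaving $A$.

Let $R$ be a minimal cut for $Z_j$ with the fewest components $R^1,\dots,R^c$. Every closed surface in $S^3$ separates. So the dual graph is a tree on $c+1$ regions, and each $R^i$ is by itself a cut for some set $A_i$. By (\ref{upper}), $\chi_-(R^i)\ge2e(A_i)-2$.

The sum $\sum_ie(A_i)$ equals the sum, over the edges of the cube, of the distance in the tree between the regions containing the two endpoints. The six edges leaving $Z_j$ contribute at least one each. The other six form two paths, one black and one white, which by (b) together visit all $c+1$ regions. At least $c-1$ of these edges therefore join different regions of the same colour, and each of those contributes at least two. Hence
\begin{equation}
x(Z_j)\ge2\big(6+2(c-1)\big)-2c=8+2c\ge10 .
\end{equation}
Combining this with (\ref{six}),
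\begin{equation}
\sum_{i=1}^3x(X_i)\le18<20\le x(Z_1)+x(Z_2),
\end{equation}
so $x$ violates (\ref{cube}). For $n>8$, give each further party the boundary of a separate ball. In the proof of (\ref{cube}) these parties receive the label $b_3$, which lies in none of the five sets, so the inequality and its violation both remain. \qed

The origin of the violation is visible in (\ref{gb}). The great spheres meet at two triple points. At each of them the cut for $Z_j$ formed from the walls has a saddle with six corners, which lowers its Euler characteristic by $\frac12$. An area functional assigns no cost to such a point. In the proof of Theorem 2 the corresponding vertices have three corners, and the effect has the opposite sign.

\section{Conclusions}

The Mayer-Vietoris sequence measures the entanglement of the state prepared by a three-manifold. In a saturating background that entanglement is given, for all subsets of the parties at once, by the complexity of a minimal cut. This turns the multipartite extension of ER-EPR proposed in [2] into a quantitative statement about a definite class of states. The background depends on the manifold, and the proof gives no useful bound on its dimension.

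Monogamy of mutual information, usually derived from areas, is already forced by three-dimensional topology. For up to five boundaries, topological and geometric bridges allow exactly the same cone of entropies. From eight boundaries onwards topology allows more. By Theorems 1 and 2, the manifold of the last section prepares a stabilizer state that satisfies every instance of (\ref{mmi}), although no holographic geometry and no hypergraph reproduces its entropies.

I have not decided whether $\mathcal T_n=\mathcal G_n$ for $n=6$ and $n=7$. It is also open whether a saturating background can always be chosen so that a state of three parties consists only of Bell pairs. The entropies cannot settle this, since two GHZ states have the same entropies as a triangle of Bell pairs.

\end{document}
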